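\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand\bC{\mathbb{C}}
\newcommand\bK{\mathbb{K}}
\newcommand\g{\mathfrak{g}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fz{\mathfrak{z}}
\newcommand\OO{\mathcal{O}}
\newcommand\BB{\mathcal{B}}
\newcommand\CC{\mathcal{C}}
\newcommand\HH{\mathcal{H}}
\newcommand\LL{\mathcal{L}}
\newcommand\PP{\mathcal{P}}
\newcommand\TT{\mathcal{T}}
\newcommand\YY{\mathcal{Y}}
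\newcommand\oT{\overline{\mathcal{T}}{}}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\id{\mathrm{id}}
\newcommand\ad{\mathrm{ad}}
\newcommand\ev{\mathrm{ev}}
\newcommand\cR{\check{\mathsf{R}}}

\title{A Classification Theorem for the Quantum Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Poisson structures and the formal noncommutative deformations of the Grassmannians $\Gr_{n,m}$, for $3 \leq m \leq n-3$, and more generally of every irreducible flag manifold other than a projective space, a quadric, or a Grassmannian of planes. No covariance is assumed. Homogeneous Poisson brackets on the coordinate ring are in bijection with the normalised solutions of the classical Yang--Baxter equation with spectral parameter, and hence are elliptic, trigonometric, or rational. Every graded deformation of the ring comes from a twist of the Yangian, unique up to gauge equivalence, and satisfies a Borel--Weil theorem. For flag manifolds of Picard number at least three we show that all Poisson structures come from Lie bialgebras, and all graded deformations from twisted Drinfeld--Jimbo quantum groups.
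\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Borel--Weil theorem, the homogeneous coordinate ring of a flag manifold $G/P$ is a sum of irreducible representations of $G$. Quantising the group therefore deforms the ring, and for the Drinfeld--Jimbo quantum groups this produces the rings of Soibelman \cite{Soib}, among them the $q$-deformed Pl\"ucker ring $S_q(\Gr_{n,m})$. Carotenuto, Mrozinski, and \'O Buachalla \cite{CMO} identified $S_q(\Gr_{n,m})$ with a ring of holomorphic sections for the Heckenberger--Kolb calculus. Their theorem was extended to all irreducible quantum flag manifolds in \cite{CDO}, and to the higher cohomology of equivariant bundles by Tanisaki \cite{Tan}. In all of this work the quantum group is given in advance. Here we ask the converse question. What are \emph{all} the noncommutative deformations of a Grassmannian, and must each of them come from a quantum group?

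Questions of this kind lie at the origin of noncommutative projective geometry. For the projective plane the classification is due to Artin, Tate, and Van den Bergh \cite{ATV}. For $\mathbb{CP}^3$ it was carried out by Pym \cite{Pym}, using the classification of Poisson structures of Cerveau, Lins Neto \cite{CLN} and Loray, Pereira, Touzet \cite{LPT}. Already for $\mathbb{CP}^4$ dozens of families are known \cite{MPS}. As far as we know, the Poisson structures have not been classified for any flag manifold of dimension greater than three.

For the Grassmannians, the first-order deformations were computed by Belmans and Smirnov \cite{BS}. It has also long been understood that Yang--Baxter solutions with a spectral parameter give rise to quadratic algebras and Poisson brackets. This idea goes back to Sklyanin \cite{Skl} and Cherednik \cite{Cher}, and elliptic analogues of the Pl\"ucker ring were considered by Feigin and Odesskii \cite{FO}. We show that, for most irreducible flag manifolds, every Poisson structure and every deformation has such an origin. In particular, a Poisson structure on the manifold determines a whole meromorphic solution of the classical Yang--Baxter equation, and so is subject to the classification of Belavin and Drinfeld \cite{BD}.

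Our approach is to compare two deformation problems. The Yangian of $\g$ acts on each graded piece of the commutative coordinate ring, and multiplication is equivariant once the spectral parameters are suitably shifted. This gives a map from twists of the Yangian to deformations of the ring. The first problem is controlled by the cohomology of $t^{-1}\g[t^{-1}]$, computed by Garland and Lepowsky \cite{GL}, and the second by polyvector fields, computed by the theorems of Bott and Kostant. The two answers agree in the degrees that matter. The relation between the Garland--Lepowsky theorem and abelian subalgebras of $\g$, which lies behind this agreement, was studied by Kostant \cite{Kos2}.

Our deformations are formal, although Corollary \ref{cor:moduli} converts the classification into a statement about a scheme of complex algebras. Rational solutions of the Yang--Baxter equation include one for every quasi-Frobenius subalgebra of $\g$, so for these one has a structure theory \cite{Stolin} rather than a list. The flag manifolds of Picard number one or two not covered by Theorem \ref{thm:A} remain a problem for future work.

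The paper is organised in the following way. In Section 2 we collect the results we need about flag manifolds, deformation theory, $r$-matrices, and Yangians. In Section 3 we compare polyvector fields with the cohomology of the current algebra.

In Sections 4 and 5 we prove the main result. Here $\Omega$ is the Casimir tensor, and an \emph{$r$-matrix} is a unitary solution $r(u) = \Omega/u + r_0 + r_1u + \cdots$ of the classical Yang--Baxter equation.

\begin{thm}[Classification]\label{thm:A}
Let $X$ be an irreducible flag manifold other than a projective space, a quadric, or a Grassmannian of planes, and let $S$ be its homogeneous coordinate ring.
\begin{enumerate}
\item Letting $r_0$ act on $S$ gives a bijection between $r$-matrices and homogeneous Poisson brackets on $S$. Every Poisson structure on $X$ is induced by such a bracket.
\item Every formal graded deformation of $S$ is equivalent to one obtained from a shift-invariant twist of the Yangian $Y(\g)$, and the twist is unique up to gauge equivalence.
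\item Equivalence classes of such deformations are in bijection with conjugacy classes of formal families of $r$-matrices deforming $\Omega/u$.
\end{enumerate}
\end{thm}

Every Poisson structure on $X$ thus has an associated Weierstrass cubic, whose coefficients we show to be invariant polynomials of degrees $4$ and $6$ in the Poisson tensor.

In Section 6 we turn to higher Picard number, where constant $r$-matrices suffice.

\begin{thm}\label{thm:B}
Let $G$ be simple, and let $X = G/P$ have Picard number at least three. Then Poisson structures on $X$ are in bijection with Lie bialgebra structures on $\g$. Every graded deformation of the multi-homogeneous coordinate ring over $\bC[[\hbar]]$ is a module algebra over a Hopf algebra deformation of $U(\g \oplus \fz)$, where $\fz$ is the Lie algebra of the grading torus.
\end{thm}

Finally, in Section 7 we deduce a Borel--Weil theorem for the deformations of Theorem \ref{thm:A}, present every deformed Pl\"ucker ring by a solution of the quantum Yang--Baxter equation, and describe the local moduli. The appendix shows that Theorem \ref{thm:A} fails for $\Gr_{n,1}$ and $\Gr_{n,2}$, for $n \geq 5$.

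\section{Preliminaries on Flag Manifolds, Deformations, and Yangians}

This section fixes notation and states the known results used later. Throughout, $G$ is a simply connected complex simple group with Lie algebra $\g$. The invariant form $(\cdot,\cdot)$ is normalised so that long roots have square length $2$, and $\Omega := \sum_a x_a \otimes x_a$, for an orthonormal basis $\{x_a\}$. Exterior powers are identified with skew tensors, so that $x \wedge y = x \otimes y - y \otimes x$. Writing $\Lambda^2_0\g$ for the kernel of the bracket $\Lambda^2 \g \to \g$, we have
\begin{align}\label{eqn:split}
\Lambda^2\g = \Lambda^2_0\g \oplus \big\{[x \otimes 1,\Omega] \,|\, x \in \g\big\} \simeq \Lambda_0^2\g \oplus \g.
\end{align}

\subsection{Flag Manifolds and Polyvector Fields}

Let $X = G/P$, where $\fp$ contains the positive root spaces, and let $\Sigma$ be the set of simple roots which are not roots of the Levi factor $\fl$. The Picard number of $X$ is $|\Sigma|$. Consider the homogeneous bundle associated to an irreducible $P$-module of lowest weight $-\nu$. Bott's theorem \cite{Bott} says that its cohomology vanishes unless $\nu = w(\lambda + \varrho) - \varrho$, for a dominant weight $\lambda$ and a Weyl group element $w$, in which case it is $V_\lambda^*$, placed in degree $\ell(w)$. Here $\varrho$ is the Weyl vector. Bott also showed that $\OO_X$ and the tangent bundle $T_X$ are \emph{acyclic}, that is, have no higher cohomology.

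The \emph{coordinate ring} of $X$ is
$$
S := \bigoplus_{\lambda} S_\lambda, \qquad S_\lambda := H^0(X,\OO(\lambda)) = V_\lambda^*,
$$
where $\lambda$ runs over the dominant weights supported on $\Sigma$. We write $\mu$ for its multiplication, with any number of factors. It is the ring of functions on $\widehat{X} := G/[P,P]$, which is a torus bundle over $X$ and a smooth open subset of $\mathrm{Spec}(S)$. Let $\fz$ be the Lie algebra of the torus. The torus-invariant vector fields on $\widehat X$ form a Lie algebroid $\LL$ over $X$, with
\begin{align}\label{eqn:atiyah}
0 \to \fz \otimes \OO_X \to \LL \to T_X \to 0.
\end{align}
We denote
$$
\TT^k := H^0(X,\Lambda^k\LL), \qquad \oT^k := H^0(X,\Lambda^k T_X).
$$
Thus $\TT^k$ is the space of degree-preserving skew $k$-derivations of $S$. A \emph{homogeneous Poisson bracket} on $S$ is an element $\pi \in \TT^2$ whose Schouten bracket $[\pi,\pi]$ vanishes, and a \emph{Poisson structure} on $X$ is such an element of $\oT^2$. The action of $\g$ on $S$ gives maps $\Lambda^\bullet\g \to \TT^\bullet \to \oT^\bullet$ respecting wedge products and Schouten brackets.

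The flag manifold is \emph{irreducible} if $\Sigma$ consists of one simple root, and this root has coefficient $1$ in the highest root. Let $\varpi$ be the corresponding fundamental weight, and $z$ the Cartan element identified with $\varpi$ by the form. Then $\ad\, z$ has eigenvalues $-1,0,1$, with eigenspaces $\fn^-,\fl,\fn^+$. In this case we write $S_k := S_{k\varpi}$, the space $\widehat X$ is the orbit of a highest weight vector of $V_\varpi$, and $\fz$ is spanned by the Euler field $E$, which acts on $S_k$ by $k$.

\begin{defn}
An irreducible flag manifold is \emph{large} if it is one of the following: the Grassmannian $\Gr_{n,m}$ of $m$-planes in $\bC^n$, for $3 \leq m \leq n-3$; the Lagrangian Grassmannian of $\mathfrak{sp}_{2n}$, for $n \geq 3$; the spinor variety of $\mathfrak{so}_{2n}$, for $n \geq 5$; the Cayley plane; the Freudenthal variety.
\end{defn}

These are exactly the manifolds of Theorem \ref{thm:A}.

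\subsection{Graded Deformations and Twists}\label{subsection:def}

Let $(R,\fm)$ be a complete Noetherian local $\bC$-algebra with residue field $\bC$. Tensor products with $R$ are understood to be completed. A \emph{deformation} of $S$ over $R$ is a graded associative $R$-bilinear product on $\bigoplus_\lambda (S_\lambda \otimes R)$ which reduces to $\mu$ modulo $\fm$. Two deformations are \emph{equivalent} if they are related by a graded isomorphism reducing to the identity.

Let $L = \bigoplus_{p \geq 1} L^p$ be a non-symmetric operad with an element $\mu \in L^2$ satisfying $\mu \circ_1 \mu = \mu \circ_2 \mu$. The Gerstenhaber bracket and the differential $[\mu,\cdot]$ make $L$ a dg Lie algebra, with $L^p$ in Lie degree $p-1$ \cite{GV}. We always index cohomology by $p$. Maurer--Cartan elements over $R$ are the associative deformations of $\mu$, and the gauge group $1 + L^1 \otimes \fm$ acts by conjugation.

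We need two examples. The first is the Hochschild complex $\HH$, where $\HH^p$ is the space of degree-preserving linear maps $S^{\otimes p} \to S$. It controls the deformations of $S$. The second is the \emph{cobar complex} $\bigoplus_{p \geq 1} H^{\otimes p}$ of a bialgebra $H$. Here $F \circ_i F'$ is obtained by applying the iterated coproduct to the $i^{\mathrm{th}}$ factor of $F$, and then multiplying the resulting factors on the right by $F'$. The distinguished element is $1 \otimes 1$, and its deformations are the \emph{twists}, that is, the elements $F \in 1 + H^{\otimes 2} \otimes \fm$ satisfying
\begin{align}\label{eqn:twist}
(\Delta \otimes \id)(F)\,F^{12} = (\id \otimes \Delta)(F)\,F^{23}.
\end{align}
A twist defines a new coproduct $\Delta_F := F^{-1}\Delta(\cdot)F$. For a Lie algebra $\mathfrak{a}$, the inclusion of $\bigoplus_{p \geq 1}\Lambda^p\mathfrak{a}$, with zero differential, in the cobar complex of $U(\mathfrak a)$ is a quasi-isomorphism \cite[\S 2]{DrQH}.

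\begin{thm}\cite[Theorem 2.4]{GM}\label{thm:GM}
A morphism of dg Lie algebras, indexed by $p \geq 1$ as above, which is bijective on $H^1$ and $H^2$ and injective on $H^3$ induces an equivalence of the groupoids of Maurer--Cartan elements over any Artinian $R$.
\end{thm}

Gauge transformations lift along surjections of base rings, so the equivalence passes to the limit and holds for every complete $R$.

\subsection{Classical $r$-Matrices}

An \emph{$r$-matrix} over a commutative $\bC$-algebra $R$ is a formal series
$$
r(u) = \frac{\Omega}{u} + \sum_{j \geq 0} r_ju^j, \qquad r_j \in \g \otimes \g \otimes R,
$$
satisfying $r^{21}(-u) = -r(u)$ and the classical Yang--Baxter equation
\begin{align}\label{eqn:CYBE}
[r^{12}(u),r^{13}(u+v)] + [r^{12}(u),r^{23}(v)] + [r^{13}(u+v),r^{23}(v)] = 0.
\end{align}
If no ring is mentioned then $R = \bC$. Two convergent $r$-matrices are \emph{gauge equivalent} if $\tilde r(t_1-t_2) = (\gamma(t_1) \otimes \gamma(t_2))\,r(t_1-t_2)$, for a holomorphic germ $\gamma$ with values in $\mathrm{Aut}(\g)$.

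\begin{thm}[Belavin--Drinfeld \cite{BD}]\label{thm:BD}
A convergent $r$-matrix extends meromorphically to $\bC$. Its poles form a discrete subgroup $\Gamma$, and there is a homomorphism $A:\Gamma \to \mathrm{Aut}(\g)$ with $r(u+\omega) = (A_\omega \otimes \id)r(u)$.
\begin{enumerate}
\item If $\Gamma$ has rank $2$, then $\g = \mathfrak{sl}_n$, and $A$ sends an oriented basis of $\Gamma$ to the conjugations by two matrices whose commutator is a primitive $n^{\mathrm{th}}$ root of unity $\zeta$. Each such pair $(\Gamma,A)$ comes from a unique $r$-matrix, Belavin's \emph{elliptic} solution, which is given explicitly by theta functions.
\item If $\Gamma$ has rank $1$, then $r$ is gauge equivalent to a rational function of some $e^{cu}$. Up to gauge equivalence, these \emph{trigonometric} solutions form finitely many explicit families, indexed by admissible triples on the twisted and untwisted affine Dynkin diagrams of $\g$.
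\item If $\Gamma = 0$, then $r$ is gauge equivalent to a \emph{rational} function of $u$.
\end{enumerate}
\end{thm}

\subsection{The Current Algebra and the Yangian}\label{subsection:current}

Denote $\CC^k := \Lambda^k(\g[t])$, for $k \geq 1$. We regard its elements as $\g^{\otimes k}$-valued polynomials in $t_1, \dots, t_k$, and call their degree the \emph{$t$-degree}. The cobracket
$$
\delta f := \Big[\frac{\Omega}{t_1-t_2},\, f(t_1) \otimes 1 + 1 \otimes f(t_2)\Big], \qquad f \in \g[t],
$$
extends to a differential on $\CC$ which is a derivation of the wedge product and of the Schouten bracket. It lowers $t$-degree by one. Since $\Omega/u$ solves \eqref{eqn:CYBE}, a skew series $\Omega/(t_1-t_2) + \rho(t_1,t_2)$ solves the Yang--Baxter equation if and only if
\begin{align}\label{eqn:MC}
\delta\rho + \tfrac12[\rho,\rho] = 0.
\end{align}
The residue pairing identifies $(\CC,\delta)$, up to normalisation, with the graded dual of the Chevalley--Eilenberg complex of $t^{-1}\g[t^{-1}]$. (See \cite[Chapters 1--3]{CP} for this material.) The theorem of Garland and Lepowsky \cite[Theorem 8.6]{GL} gives one irreducible summand of $H^k(\CC)$ for each minimal coset representative of length $k$ in the affine Weyl group modulo the finite Weyl group. Counting these by Bott's formula \cite{BottMorse} gives the following.

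\begin{thm}\label{thm:GL}
The $\g$-module $H^k(\CC)$ is a sum of $c_k$ irreducible finite-dimensional modules, where $\sum_k c_ks^k = \prod_i (1-s^{e_i})^{-1}$, and the $e_i$ are the exponents of $\g$.
\end{thm}

The operator $\partial := \sum_i \partial/\partial t_i$ commutes with $\delta$, and is a derivation of both products. Its kernel $\CC_\partial$ is therefore a dg Lie subalgebra. Note that $\partial$ is surjective on $\CC^k$, since it is locally nilpotent and its commutator with multiplication by $(t_1 + \cdots + t_k)/k$ is the identity. For the same reason it is surjective on $\Sym^k(W[t])$, for any vector space $W$ and $k \geq 1$.

For $\g \neq \mathfrak{sl}_2$, the \emph{Yangian} $Y = Y(\g)$ is generated by $U(\g)$ and elements $J(x)$, linear in $x \in \g$, subject to $[x,J(y)] = J([x,y])$ and
\begin{align}\label{eqn:yangrel}
[J(x),J([y,w])] + [J(y),J([w,x])] + [J(w),J([x,y])] = \Psi(x \wedge y \wedge w),
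\end{align}
for a certain $\g$-module map $\Psi:\Lambda^3\g \to U(\g)$. It is a Hopf algebra in which $\g$ is primitive and
$$
\Delta J(x) = J(x) \otimes 1 + 1 \otimes J(x) + \tfrac12[x \otimes 1,\Omega].
$$
Giving $\g$ degree $0$ and $J(x)$ degree $1$ defines a filtration with $\mathrm{gr}\,Y \simeq U(\g[t])$ as Hopf algebras, and $\Delta - \Delta^{\mathrm{op}}$ induces $-\delta$. The derivation $\partial$ defined by $\partial x = 0$ and $\partial J(x) = x$ exponentiates to the \emph{shift} Hopf automorphisms $J(x) \mapsto J(x) + ax$. See \cite{DrY}, \cite[\S 12.1]{CP}, and \cite{GRW}.

We write $\BB$ for the cobar complex of $Y$, and $\BB_\partial$ for the suboperad of \emph{shift-invariant} elements, those killed by the diagonal action of $\partial$. Gauge equivalence of shift-invariant twists is understood in $\BB_\partial$.

\section{Polyvector Fields and Current Algebra Cohomology}

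In this section we show that, for a large flag manifold, the complexes $\CC_\partial$ and $\HH$ have the same cohomology in degrees $2$ and $3$. Until \S\ref{subsection:HH} we assume that $X$ is irreducible.

\subsection{Polyvector Fields on the Irreducible Flag Manifolds}

The first lemma is a known consequence of the theorems of Bott and Kostant (compare \cite{BS}). We write $b_j$ for the Betti numbers of $X$.

\begin{lem}\label{lem:poly}
Every tensor power of $T_X$ is acyclic. The module $\oT^k$ is a sum of $b_{2k}$ irreducibles, and the map $\Lambda^k\g \to \oT^k$ is surjective.
\end{lem}
\begin{proof}
Since $\fn^+$ acts trivially on $\g/\fp$, a tensor power of $T_X$ is a direct sum of irreducible homogeneous bundles. Each summand is globally generated, so by Bott's theorem it is acyclic, and its sections form an irreducible module which determines it. By Kostant's theorem \cite{Kos1}, the $\fl$-module $\Lambda^k(\g/\fp) \simeq H^k(\fn^+)$ is multiplicity-free, with one summand for each Schubert cell of dimension $k$. Thus $\oT^k$ is multiplicity-free with $b_{2k}$ summands. The image of $\Lambda^k\g$ generates $\Lambda^kT_X$, so it projects non-trivially to each summand, and hence is all of $\oT^k$.
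\end{proof}

It follows from \eqref{eqn:atiyah} that each $\Lambda^k\LL$ is acyclic, and that we have exact sequences
\begin{align}\label{eqn:euler}
0 \longrightarrow \oT^{k-1} \xrightarrow{\;E \wedge\;} \TT^k \longrightarrow \oT^k \longrightarrow 0.
\end{align}

The next identity is the source of the spectral parameter.

\begin{lem}\label{lem:key}
For $x \in \g$, $f \in S_k$, and $g \in S_l$, it holds that
$$
\mu\big([x \otimes 1,\Omega](f \otimes g)\big) = k\,f\,(xg) - l\,(xf)\,g.
$$
Equivalently, the image of $[x \otimes 1,\Omega]$ in $\TT^2$ is $E \wedge x$.
\end{lem}
\begin{proof}
We claim that, for all $v \in \widehat X \subseteq V_\varpi$,
\begin{align}\label{eqn:vv}
\sum_a [x,x_a]v \otimes x_av = xv \otimes v - v \otimes xv.
\end{align}
By equivariance we may take $v$ to be a highest weight vector, so that $yv = (z,y)v$, for $y \in \fp$. For dual bases $\{e_\beta\}$ of $\fn^+$ and $\{f_\beta\}$ of $\fn^-$, the left side equals
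$$
[x,z]v \otimes v + \sum_\beta [x,e_\beta]v \otimes f_\beta v.
$$
If $x \in \fp$, then $[x,z]$ and $[x,e_\beta]$ lie in $\fn^+$, and both sides of \eqref{eqn:vv} vanish. If $x \in \fn^-$, then $[x,z] = x$, while $[x,e_\beta] \in \fl$ acts on $v$ by $([z,x],e_\beta) = -(x,e_\beta)$. This proves the claim. Now apply $\mathrm{d}f_v \otimes \mathrm{d}g_v$ to \eqref{eqn:vv}, using $\mathrm{d}f_v(xv) = -(xf)(v)$ and $\mathrm{d}f_v(v) = kf(v)$.
\end{proof}

\subsection{A Comparison of Complexes}

Let $\ev:\CC \to \TT$ be the map which sets every $t_i$ equal to $0$, and then lets $\Lambda^\bullet\g$ act. It respects wedge products and Schouten brackets. We write $\overline{\ev}$ for its composition with the projection to $\oT$, and we give $\TT$ and $\oT$ the zero differential.

\begin{lem}\label{lem:chain}
For all $\xi \in \CC$, it holds that $\ev(\delta\xi) = -E \wedge \ev(\partial\xi)$. Hence $\overline{\ev}:\CC \to \oT$ and $\ev:\CC_\partial \to \TT$ are morphisms of dg Lie algebras.
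\end{lem}
\begin{proof}
Both sides are odd derivations along $\ev$, so it suffices to take $\xi = xt^j$. For $j \neq 1$ both sides vanish. For $j=1$ we have $\delta\xi = -[x \otimes 1,\Omega]$, and Lemma \ref{lem:key} applies.
\end{proof}

\begin{prop}\label{prop:compare}
Let $X$ be large. Then $H^1(\CC_\partial) = \CC_\partial^1 = \g$ and $\TT^1 = \g \oplus \bC E$, and
$$
\ev:H^k(\CC_\partial) \to \TT^k
$$
is an isomorphism, for $k = 2,3$. In particular, $H^k(\CC_\partial)$ is concentrated in $t$-degree $0$, for $k \leq 3$.
\end{prop}
\begin{proof}
The elements of $\Lambda^k\g$ are cocycles, so $\overline{\ev}:H^k(\CC) \to \oT^k$ is surjective by Lemma \ref{lem:poly}. By Theorem \ref{thm:GL} it is bijective whenever $c_k = b_{2k}$. The following table shows that this is so for $k \leq 3$.
$$
\begin{array}{l|c|c}
X & \text{exponents} \leq 3 & (c_1,c_2,c_3) = (b_2,b_4,b_6)\\ \hline
\Gr_{n,m},\ 3 \leq m \leq n-3 & 1,2,3 & (1,2,3)\\
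\text{Lagrangian Grassmannian},\ n \geq 3 & 1,3 & (1,1,2)\\
\text{spinor variety},\ n \geq 5 & 1,3 & (1,1,2)\\
\text{Cayley plane, Freudenthal variety} & 1 & (1,1,1)
\end{array}
$$
(The Schubert cells are counted by partitions in the first row, and by strict partitions in the next two.) In particular $\oT^1 = \g$, and the statements in degree $1$ follow.

For $k \leq 3$, every class in $H^k(\CC)$ now has a representative in $\Lambda^k\g$, so $\partial$ acts on $H^k(\CC)$ as zero. Since $\partial$ is surjective on $\CC$, the long exact sequence in cohomology gives exact sequences
$$
0 \to H^{k-1}(\CC) \to H^k(\CC_\partial) \to H^k(\CC) \to 0, \qquad k = 2,3,
$$
whose first map sends the class of $\partial\eta$ to the class of $\delta\eta$. By Lemma \ref{lem:chain}, the triple $(-\overline{\ev},\ev,\overline{\ev})$ is a morphism from this sequence to \eqref{eqn:euler}. The outer maps are isomorphisms, and hence so is the middle one. The last statement holds because $\ev$ kills the elements of positive $t$-degree.
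\end{proof}

\subsection{Hochschild Cohomology}\label{subsection:HH}

Skew multiderivations are Hochschild cocycles, so for any flag manifold we have maps $\TT^p \to H^p(\HH)$.

\begin{prop}\label{prop:HH}
The map $\TT^p \to H^p(\HH)$ is injective. It is bijective if $p \leq 2$, or if $X$ is irreducible.
\end{prop}
\begin{proof}
Resolve $S$ by finitely generated graded free $S \otimes S$-modules, with generators of dominant degree, and apply $\mathrm{Hom}_{S \otimes S}(-,S)$. We get a complex $K$ of graded $S$-modules whose degree zero part computes $H^\bullet(\HH)$. The terms of the associated complex of sheaves $\widetilde K$ on $X$ are sums of line bundles $\OO(\lambda)$ with $\lambda$ dominant. These are acyclic with sections $S_\lambda$, so $H^p(\HH)$ is the hypercohomology of $\widetilde K$.

Since $S \otimes S$ is Noetherian, Hochschild cohomology commutes with localisation. Since $\widehat X$ is smooth, the Hochschild--Kostant--Rosenberg theorem identifies the cohomology sheaves of $\widetilde K$ with the $\Lambda^j\LL$. We obtain a spectral sequence
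$$
H^i(X,\Lambda^j\LL) \Rightarrow H^{i+j}(\HH),
$$
whose edge map $H^p(\HH) \to \TT^p$ is left inverse to the given map. The terms with $i > 0$ vanish for $j \leq 1$ by \eqref{eqn:atiyah}, and for all $j$ if $X$ is irreducible.
\end{proof}

\section{A Classification of Poisson Structures}

In this section we reconstruct an $r$-matrix from a Poisson bracket, and then apply the Belavin--Drinfeld theorem. Throughout, $X$ is large.

\subsection{Poisson Brackets and $r$-Matrices}

\begin{thm}\label{thm:poisson}
The map $\ev:\Lambda^2\g \to \TT^2$ is an isomorphism. For any commutative $\bC$-algebra $R$, the assignment $r \mapsto \ev(r_0)$ is a bijection from the $r$-matrices over $R$ to the elements $\pi \in \TT^2 \otimes R$ satisfying $[\pi,\pi] = 0$. Each $r_j$ is a $G$-equivariant homogeneous polynomial function of $r_0$ of degree $j+1$.
\end{thm}
\begin{proof}
The elements of $\CC^2_\partial$ of $t$-degree $j$ are the $\rho_j = r_j(t_1-t_2)^j$ with $r_j^{21} = (-1)^{j+1}r_j$. Since $\delta$ vanishes on $\CC^1_\partial = \g$, there are no coboundaries in $\CC^2_\partial$. Proposition \ref{prop:compare} therefore says that $\Lambda^2\g \simeq \TT^2$, and that $\delta$ is injective on the part of $\CC_\partial^2$ of positive $t$-degree.

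By \eqref{eqn:MC}, an $r$-matrix is a sequence of such elements $\rho_j$, with coefficients in $R$, satisfying
\begin{align}\label{eqn:recursion}
\delta\rho_{j+1} = -\frac12\sum_{a+b=j}[\rho_a,\rho_b], \qquad j \geq 0.
\end{align}
By Proposition \ref{prop:compare}, the equation for $j=0$ can be solved if and only if $\ev[\rho_0,\rho_0] = 0$, that is, if and only if $\ev(r_0)$ is Poisson. Now let $j \geq 1$, and suppose that $\rho_0, \dots, \rho_j$ satisfy the earlier equations. By the Jacobi identity,
$$
\delta\sum_{a+b=j}[\rho_a,\rho_b] = 2\sum_{a+b=j}[\delta\rho_a,\rho_b] = -\sum_{a+b+c=j-1}[[\rho_a,\rho_b],\rho_c] = 0.
$$
The right side of \eqref{eqn:recursion} is thus a cocycle in $\CC^3_\partial$ of positive $t$-degree, and hence a coboundary. So $\rho_{j+1}$ exists, and by injectivity it is unique. Applying an equivariant left inverse of $\delta$ to \eqref{eqn:recursion} gives the last statement.
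\end{proof}

The $r$-matrices are therefore parametrised by a closed subscheme
$$
\YY \subseteq \Lambda^2\g,
$$
cut out by the homogeneous quadratic equations $[r_0,r_0] \in \delta(\CC^2_\partial)$. It depends only on $\g$, and it is the scheme of homogeneous Poisson brackets on $S$.

\begin{lem}\label{lem:conv}
Every $r$-matrix converges in a punctured disc, locally uniformly in $r_0 \in \YY$.
\end{lem}
\begin{proof}
Expanding \eqref{eqn:CYBE} in powers of $v$, the constant term is
$$
[r^{12}(u),r^{13}(u)] + [r^{12}(u) + r^{13}(u),r_0^{23}] + [r'(u)^{13},\Omega^{23}] = 0.
$$
Since $x \mapsto [x \otimes 1,\Omega]$ is injective, this gives a Riccati equation
\begin{align}\label{eqn:riccati}
r' = Q(r,r) + L(r_0,r),
\end{align}
for fixed bilinear maps $Q$ and $L$. Setting $M := Q(\Omega,\cdot) + Q(\cdot,\Omega)$, we find that, for $j \geq 1$,
$$
(j-M)r_j = \sum_{a=0}^{j-1}Q(r_a,r_{j-1-a}) + L(r_0,r_{j-1}).
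$$
For $r_0$ in a bounded set, there are thus constants $j_0$ and $C$ such that
$$
\|r_j\| \leq \frac{C}{j}\Big(\sum_{a=0}^{j-1}\|r_a\|\,\|r_{j-1-a}\| + \|r_{j-1}\|\Big), \qquad j \geq j_0.
$$
Let $B$ bound $\|r_j\|$ for $j < j_0$, and set $D := \max\{1,C(B+1)\}$. Induction gives $\|r_j\| \leq BD^j$, for all $j$.
\end{proof}

\subsection{Poisson Structures on the Flag Manifold}

To pass from $S$ to $X$ we use the unimodular lift, a device familiar from projective space (see \cite{Pym}).

\begin{prop}\label{prop:descent}
The assignment $r \mapsto \overline{\ev}(r_0)$ is a bijection from the $r$-matrices with $r_0 \in \Lambda^2_0\g$ to the Poisson structures on $X$. Every $r$-matrix is gauge equivalent to one of this form inducing the same Poisson structure.
\end{prop}
\begin{proof}
By \eqref{eqn:split}, \eqref{eqn:euler}, and Lemma \ref{lem:key}, the map $\overline{\ev}:\Lambda_0^2\g \to \oT^2$ is an isomorphism. Let $r_0 \in \Lambda_0^2\g$ give a Poisson structure on $X$, and set $\pi := \ev(r_0)$ and $\psi := [\pi,\pi]$. By \eqref{eqn:euler} we have $E \wedge \psi = 0$, and we must show that $\psi = 0$.

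The canonical bundle of $X$ is $\OO(-\iota)$ with $\iota > 0$, so $\widehat X$ has a $G$-invariant volume form of weight $\iota$. Its divergence operator $\mathrm{div}$ generates the Schouten bracket, and so is a derivation of it. We have $\mathrm{div}(x \wedge y) = \pm[x,y]$, for $x,y \in \g$. Hence $\mathrm{div}\,\pi = 0$ and $\mathrm{div}\,\psi = 0$. Since $[E,\psi] = 0$ and $\mathrm{div}\,E = \iota$,
$$
0 = \mathrm{div}(E \wedge \psi) = \iota\psi - E \wedge \mathrm{div}\,\psi = \iota\psi.
$$
The first statement now follows from Theorem \ref{thm:poisson}.

Next let $\tilde r$ be any $r$-matrix, and write $\tilde r_0 = r_0 + [x \otimes 1,\Omega]$, with $r_0 \in \Lambda_0^2\g$. By the above, $r_0$ is the constant term of an $r$-matrix $r$. Both $\pi = \ev(r_0)$ and $\pi + E \wedge x$ are Poisson, so $E \wedge [x,\pi] = 0$. Hence $x$ kills $\overline{\ev}(r_0)$, therefore $r_0$, and by equivariance every $r_j$. It follows that
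$$
(e^{t_1\ad\, x} \otimes e^{t_2\ad\, x})\,r(t_1-t_2) = (e^{(t_1-t_2)\ad\, x} \otimes \id)\,r(t_1-t_2)
$$
is an $r$-matrix. Its constant term is $\tilde r_0$, so it equals $\tilde r$.
\end{proof}

\subsection{The Weierstrass Cubic of a Poisson Structure}

For any discrete subgroup $\Gamma \subseteq \bC$, we write
$$
\wp_\Gamma(u) := \frac1{u^2} + \sum_{\omega \in \Gamma \setminus 0}\Big(\frac1{(u-\omega)^2} - \frac1{\omega^2}\Big) = \frac1{u^2} + \frac{g_2}{20}u^2 + \frac{g_3}{28}u^4 + \cdots.
$$
The cubic $y^2 = 4x^3 - g_2x - g_3$ is smooth, nodal, or cuspidal according as $\Gamma$ has rank $2$, $1$, or $0$. Taking $\Gamma$ to be the group of poles, we regard $g_2$ and $g_3$ as functions on $\YY$.

\begin{lem}\label{lem:g2g3}
The functions $g_2$ and $g_3$ are given by $G$-invariant homogeneous polynomials of degrees $4$ and $6$.
\end{lem}
\begin{proof}
Set $N(u) := (r(u),r(u))$, using the form on $\g \otimes \g$. By Theorem \ref{thm:poisson}, the coefficient of $u^j$ in $N$ is an invariant polynomial of degree $j+2$ in $r_0$. It therefore suffices to show that $N - \dim(\g)\wp_\Gamma$ is constant. By Theorem \ref{thm:BD}, and since $N$ is even, this function is entire and $\Gamma$-periodic. This settles the case of rank $2$.

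In the other cases, since $N$ is gauge invariant, we may assume that $r$ is a rational function of $w$, where $w = u$ or $w = e^{cu}$. Let $W$ be the span of the $\g$-valued functions $(\id \otimes \xi)\,r^{(j)}(u)$, for $\xi \in \g^*$ and $j \geq 0$. Write \eqref{eqn:CYBE} as
$$
[r^{12}(u-t_2),r^{13}(u-t_3)] = -[r^{12}(u-t_2) + r^{13}(u-t_3),r^{23}(t_2-t_3)].
$$
The pole on the right cancels by invariance of $\Omega$, and expanding in $t_2$ and $t_3$ shows that $W$ is a Lie algebra. Differentiation in $u$ does not increase the order of a pole at $w = \infty$, so these orders are bounded on $W$. Moreover, $W$ spans $\g \otimes \bC(w)$, because $r(u)$ is non-degenerate for small $u$. Hence $W$ generates, over the local ring at $w = \infty$, a lattice preserved by $\ad\, W$. The Killing form of two elements of $W$ is therefore regular at $w=\infty$, and so is $N$. When $w = e^{cu}$ the same argument applies at $w = 0$. Thus $N - \dim(\g)\wp_\Gamma$ is bounded, and hence constant.
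\end{proof}

\begin{cor}\label{cor:trichotomy}
A homogeneous Poisson bracket on $S$, or a Poisson structure on $X$, is induced by an elliptic, trigonometric, or rational $r$-matrix according as its cubic is smooth, nodal, or cuspidal. The first case occurs only for the Grassmannians. For $\Gr_{n,m}$ the elliptic brackets form disjoint irreducible Zariski open subsets of $\YY$ of dimension $n^2+1$, one for each primitive $n^{\mathrm{th}}$ root of unity.
\end{cor}
\begin{proof}
Only the last statement remains to be shown. The elliptic locus $U$ is the open set $g_2^3 \neq 27g_3^2$. By Lemma \ref{lem:conv} and \eqref{eqn:riccati}, the function $r$ depends continuously on $r_0$ away from its poles. Hence so do its residues $(A_\omega \otimes \id)\Omega$, and the root of unity $\zeta$ is locally constant on $U$.

The pairs in $PGL_n$ with commutator $\zeta$ form a single conjugacy class, with finite centraliser. The corresponding subset $U_\zeta \subseteq U$ is thus the holomorphic image of a connected manifold, namely the product of $PGL_n$ with the space of oriented lattice bases. So $U_\zeta$ is a connected component of $U$, and is irreducible. Each fibre of $(g_2,g_3)$ on $U_\zeta$ is an orbit of dimension $n^2-1$, which gives the dimension.
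\end{proof}

\begin{eg}
The semiclassical limit of $S_q(\Gr_{n,m})$ is given by $r_0 = c\sum_{\alpha>0}e_\alpha \wedge e_{-\alpha}$, where $(e_\alpha,e_{-\alpha}) = 1$ and $c \neq 0$. Its $r$-matrix is $c\coth(cu)\,\Omega + r_0$, and its cubic is nodal.
\end{eg}

\section{A Classification of the Quantum Grassmannians}

In this section we complete the proof of Theorem \ref{thm:A}. We continue to assume that $X$ is large.

\subsection{The Action of the Yangian}

The first part of the following lemma is due to Drinfeld \cite{DrY}, and the modules it provides are Kirillov--Reshetikhin modules. We include a proof for completeness.

\begin{lem}\label{lem:action}
It holds that
\begin{enumerate}
\item for $a \in \bC$, letting $J(x)$ act as $ax$ makes $S_k$ a $Y$-module, denoted by $S_k(a)$,
\item for $c \in \bC$ and $a_i := c + \frac12\big(\sum_{j>i}k_j - \sum_{j<i}k_j\big)$, multiplication is a $Y$-module map
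\begin{align}\label{eqn:mult}
\mu:S_{k_1}(a_1) \otimes \cdots \otimes S_{k_p}(a_p) \to S_{k_1+\cdots+k_p}(c).
\end{align}
\end{enumerate}
\end{lem}
\begin{proof}
1. The left side of \eqref{eqn:yangrel} acts as zero by the Jacobi identity, so we must show that the image of $\Psi$ acts as zero. Since $U(\g)$ embeds in $Y$, the relation itself shows that $\Psi$ factors through the boundary map $\Lambda^3\g \to \Lambda^2_0\g$. The module $\mathrm{End}(S_k) \simeq S_k \otimes S_k^*$ is generated by the tensor product of a highest and a lowest weight vector. With the highest weight vector taken in $S_k^* = V_{k\varpi}$ this generator is $\fl$-invariant, so every irreducible summand has a non-zero $\fl$-invariant vector. On the other hand, $(\Lambda^2\g)^\fl = (\fn^+ \otimes \fn^-)^\fl$ is one-dimensional, as is $\g^\fl$. By \eqref{eqn:split} we have $(\Lambda_0^2\g)^\fl = 0$. Hence $\Lambda^2_0\g$ and $\mathrm{End}(S_k)$ have no common summand.

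2. By Lemma \ref{lem:key}, for $f \in S_k(a)$ and $g \in S_l(b)$,
$$
\mu\big(\Delta J(x)(f \otimes g)\big) = \big(a - \tfrac l2\big)(xf)g + \big(b + \tfrac k2\big)f(xg).
$$
This equals $c\,x(fg)$ when $a = c + l/2$ and $b = c - k/2$. The general case follows by induction on $p$.
\end{proof}

For $F \in \BB^p_\partial$, we define $\Theta(F) \in \HH^p$ by
$$
\Theta(F)(f_1, \dots, f_p) := \mu\big(F(f_1 \otimes \cdots \otimes f_p)\big), \qquad f_i \in S_{k_i},
$$
where $F$ acts on the left side of \eqref{eqn:mult}. By shift-invariance this is independent of $c$. It is a version with spectral parameters of the usual deformation of a module algebra by a twist \cite{GZ}.

\begin{lem}
The map $\Theta:\BB_\partial \to \HH$ is a morphism of dg Lie algebras.
\end{lem}
\begin{proof}
Clearly $\Theta(1 \otimes 1) = \mu$, so it suffices to show that $\Theta$ respects the compositions $\circ_i$. In evaluating $\Theta(F) \circ_i \Theta(F')$, choose the constant $c$ for $F'$ to be the parameter $a_i$ of the $i^{\mathrm{th}}$ factor on which $F$ acts. The arguments then carry exactly the parameters prescribed by \eqref{eqn:mult} for the full product. The inner multiplication is a $Y$-module map, so moving $F$ past it applies the iterated coproduct to the $i^{\mathrm{th}}$ factor of $F$. The result is $\Theta(F \circ_i F')$.
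\end{proof}

\subsection{The Cobar Complex of the Yangian}

\begin{prop}\label{prop:cobar}
The map $\Theta:H^p(\BB_\partial) \to H^p(\HH)$ is an isomorphism, for $p = 2,3$. For $p=1$ it is the inclusion of $\g$ in $\g \oplus \bC E$.
\end{prop}
\begin{proof}
The filtration of $Y$ induces filtrations of $\BB$ and $\BB_\partial$ which are exhaustive and bounded below, so their spectral sequences converge. The complex $\mathrm{gr}\,\BB$ is the cobar complex of $U(\g[t])$. The scalars form an acyclic direct summand of it, complemented by the kernel of the counit. Symmetrisation identifies this complement in degree $p$ with $\bigoplus_{k \geq 1}\Sym^k(\g^{\oplus p}[t])$, on which $\partial$ is surjective by \S\ref{subsection:current}.

This has two consequences. First, by induction on $j$, every element of $\BB$ of filtration degree at most $j$ and counit zero is $\partial$ of an element of filtration degree at most $j+1$. Hence any lift of a homogeneous element of $(\mathrm{gr}\,\BB)_\partial$ can be corrected by lower order terms so as to lie in $\BB_\partial$, and so $\mathrm{gr}(\BB_\partial) = (\mathrm{gr}\,\BB)_\partial$. Secondly, since $\partial$ is also surjective on $\CC$, the five lemma shows that the quasi-isomorphism $(\CC,0) \to \mathrm{gr}\,\BB$ restricts to a quasi-isomorphism between the kernels of $\partial$. The first page for $\BB_\partial$ is therefore $\CC_\partial$, as a subcomplex of the first page $\CC$ for $\BB$.

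The cobar differential is, up to sign, a derivation for the concatenation of tensors. The differential on the first page is thus determined by its values on $\g[t]$, where it is induced by $\Delta - \Delta^{\mathrm{op}}$. So in each degree it is a non-zero multiple of $\delta$, and the second page for $\BB_\partial$ is $H^\bullet(\CC_\partial)$. For $p \leq 3$ this is concentrated in filtration degree $0$, by Proposition \ref{prop:compare}. Hence the inclusion $\Lambda^p\g \subseteq \BB^p_\partial$ induces a surjection
$$
H^p(\CC_\partial) \to H^p(\BB_\partial).
$$
Under the identification $H^p(\HH) \simeq \TT^p$ of Proposition \ref{prop:HH}, its composition with $\Theta$ is $\ev$. The result now follows from Proposition \ref{prop:compare}.
\end{proof}

\subsection{The Classification Theorem}

\begin{thm}\label{thm:quantum}
For $X$ large, and $R$ as in \S\ref{subsection:def}, there are bijections, natural in $R$, between
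\begin{enumerate}
\item equivalence classes of deformations of $S$ over $R$,
\item gauge equivalence classes of shift-invariant twists of $Y(\g)$ over $R$,
\item $\exp(\g \otimes \fm)$-orbits of $r$-matrices over $R$ congruent to $\Omega/u$ modulo $\fm$.
\end{enumerate}
The deformation corresponding to a twist $F$ is
\begin{align}\label{eqn:star}
f * g = \mu\big(F(f \otimes g)\big), \qquad f \otimes g \in S_k(l/2) \otimes S_l(-k/2).
\end{align}
\end{thm}
\begin{proof}
The cochains in $\HH$ preserve degree, so $E \in \HH^1$ is a central cocycle. Hence $\Theta$ extends to a morphism $\BB_\partial \oplus \bC E \to \HH$, where $\bC E$ is a central summand. By Proposition \ref{prop:cobar} this morphism satisfies the hypotheses of Theorem \ref{thm:GM}. The extra summand acts trivially on Maurer--Cartan elements, so we get the bijection between 1 and 2.

For the other bijection we use Kontsevich's formality theorem \cite{Kon}, in the form proved by Calaque and Van den Bergh \cite{CVdB}. For a locally free Lie algebroid $\LL$, the sheaves of dg Lie algebras $\Lambda^\bullet\LL$ of polyvector fields and $U(\LL)^{\otimes\bullet}$ of polydifferential operators are connected by quasi-isomorphisms, inducing the Hochschild--Kostant--Rosenberg map on cohomology sheaves. Their derived global sections are then quasi-isomorphic dg Lie algebras (see \cite{VdB}).

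In our case each term of either sheaf is an increasing union of bundles filtered by direct summands of tensor powers of $T_X$, and so is acyclic by Lemma \ref{lem:poly}. Derived global sections therefore agree with global sections. Thus $\TT$ is quasi-isomorphic to the dg Lie algebra $\mathcal D$ of torus-invariant polydifferential operators on $\widehat X$, and the two have the same gauge equivalence classes of Maurer--Cartan elements over $R$ \cite{Yek}. Discarding the constants $\mathcal D^0$, which play no role, we have a morphism $\mathcal D \to \HH$. It is a quasi-isomorphism by Proposition \ref{prop:HH}.

Deformations of $S$ are thus classified by the Poisson elements of $\TT^2 \otimes \fm$, modulo $\exp(\TT^1 \otimes \fm)$. Since $\TT^1 = \g \oplus \bC E$, and $E$ acts trivially, Theorem \ref{thm:poisson} identifies this set with 3.
\end{proof}

Together with Theorem \ref{thm:poisson} and Proposition \ref{prop:descent}, this proves Theorem \ref{thm:A}. Since the second set depends only on $\g$, we also have the following.

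\begin{cor}
For fixed $n$, the deformation functors of the Pl\"ucker rings of $\Gr_{n,m}$, for $3 \leq m \leq n-3$, are canonically isomorphic.
\end{cor}

\begin{remark}
A complex $r$-matrix gives an $r$-matrix $\hbar\, r(\hbar u)$ over $\bC[[\hbar]]$, with constant term $\hbar r_0$. Hence all the brackets of Corollary \ref{cor:trichotomy} can be quantised by twists of the Yangian. For the general quantisation of $r$-matrices and classical twists, see Etingof--Kazhdan \cite{EK} and Halbout \cite{Hal}. The point of Theorem \ref{thm:quantum} is that there are no other deformations, and that the ring remembers the twist.
\end{remark}

\section{Flag Manifolds of Higher Picard Number}

In this section we prove Theorem \ref{thm:B}. Throughout, $|\Sigma| \geq 3$. We write $\varphi := [\Omega^{12},\Omega^{23}]$ for the element spanning $(\Lambda^3\g)^G$.

\subsection{Poisson Structures}

Let $\PP$ be the homogeneous bundle with fibre $\fp$, which is the kernel of $\g \otimes \OO_X \to T_X$.

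\begin{lem}\label{lem:trivial}
The group $G$ acts trivially on $H^i(X,\Sym^j\PP)$, for $i \leq 2$ and all $j$.
\end{lem}
\begin{proof}
Suppose that $V_\lambda^*$ occurs. Applying Bott's theorem to a composition series, we find $w$ of length $i$ such that $\varrho - w(\lambda+\varrho)$ is a weight of $\Sym^j\fp$. Every root in $\Sigma$ has a non-negative coefficient in such a weight. Since $i < |\Sigma|$, there is an $\alpha \in \Sigma$ whose reflection does not occur in $w$. The coefficient of $\alpha$ in $\varrho - w(\lambda+\varrho)$ then equals its coefficient in $-\lambda$, and this is negative unless $\lambda = 0$.
\end{proof}

\begin{thm}\label{thm:picard}
The map $\Lambda^k\g \to \oT^k$ is bijective for $k \leq 2$, and has kernel $\bC\varphi$ for $k=3$. Hence Poisson structures on $X$ are in bijection with Lie bialgebra structures on $\g$.
\end{thm}
\begin{proof}
For $k \geq 1$, zero is not a weight of $\Lambda^k(\g/\fp)$, so $\oT^k$ has no invariants. Neither do $\g$ and $\Lambda^2\g$. The kernel and cokernel of $\g \to \oT^1$ are $H^0(\PP)$ and $H^1(\PP)$. They are trivial modules by Lemma \ref{lem:trivial}, and hence vanish.

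Consider next the Koszul resolution
$$
0 \to \Sym^k\PP \to \cdots \to \PP \otimes \Lambda^{k-1}\g \to \OO_X \otimes \Lambda^k\g \to \Lambda^kT_X \to 0.
$$
For $k=2$ it shows that the kernel of $\Lambda^2\g \to \oT^2$ is $H^1(\Sym^2\PP)$, and that the cokernel embeds in $H^2(\Sym^2\PP)$. Once again the kernel and cokernel are trivial modules, and hence vanish. For $k=3$ it shows that the kernel of $\Lambda^3\g \to \oT^3$ is filtered by subquotients of
$$
H^0(\PP) \otimes \Lambda^2\g = 0, \qquad H^1(\Sym^2\PP) \otimes \g = 0, \qquad H^2(\Sym^3\PP).
$$
The kernel is therefore a trivial module, and it contains $\varphi$ because $\oT^3$ has no invariants.

Poisson structures thus correspond to the elements $r_0 \in \Lambda^2\g$ with $[r_0,r_0]$ invariant. For simple $\g$ these parametrise the Lie bialgebra structures \cite[\S 2.1]{CP}.
\end{proof}

\subsection{Deformations}

Set $\tilde\g := \g \oplus \fz$. The algebra $U(\tilde\g)$ acts on $S$, and $F \mapsto \mu \circ F$ is a chain map from its cobar complex to $\HH$. On $S_\lambda \otimes S_\nu$ we have $\mu \circ \Omega = (\lambda,\nu)\mu$, since $\mu$ is the projection onto the Cartan component. Hence $\mu \circ \xi = 0$, for any iterated commutator $\xi$ of $\Omega^{12}$ and $\Omega^{23}$.

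\begin{lem}\label{lem:tilde}
The map $\Lambda^k\tilde\g \to H^k(\HH)$ is bijective for $k=2$, and has kernel $\bC\varphi$ for $k=3$.
\end{lem}
\begin{proof}
By Proposition \ref{prop:HH} we may replace $H^k(\HH)$ by $\TT^k$. The sequence \eqref{eqn:atiyah} gives a filtration of $\TT^k$ whose quotients embed in the spaces $\Lambda^{k-j}\fz \otimes \oT^j$. Our map is filtered, and on the quotients it is induced by the maps $\Lambda^j\g \to \oT^j$. By Theorem \ref{thm:picard} it is bijective for $k=2$, and its kernel has dimension at most one for $k=3$. Finally, $\mu \circ \varphi = 0$.
\end{proof}

Fix an even Drinfeld associator $\Phi(A,B) = \exp\big(\frac1{24}[A,B] + \cdots\big)$ \cite{DrGT}, and for $a \in \hbar\bC[[\hbar]]$ set $\Phi_a := \Phi(\sqrt a\,\Omega^{12},\sqrt a\,\Omega^{23})$. This is a power series in $a$. It is $\tilde\g$-invariant, satisfies the pentagon identity, and has $\mu \circ \Phi_a = \mu$. For $F \in 1 + \hbar U(\tilde\g)^{\otimes 2}[[\hbar]]$, the twisted associator
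$$
\Phi_a^F := \big((\id \otimes \Delta)(F)F^{23}\big)^{-1}\,\Phi_a\,(\Delta \otimes \id)(F)F^{12}
$$
satisfies the pentagon identity for $\Delta_F$ \cite{DrQH}. If $\Phi_a^F = 1$, then $\Delta_F$ makes $U(\tilde\g)[[\hbar]]$ a Hopf algebra, and $\mu \circ F$ is a module algebra product for it. This method of constructing deformations goes back to Donin, Gurevich, and Majid \cite{DGM}. The following theorem shows that it is exhaustive, and completes the proof of Theorem \ref{thm:B}.

\begin{thm}
Every deformation of $S$ over $\bC[[\hbar]]$ is equivalent to $\mu \circ F$, for some $a$ and $F$ with $\Phi_a^F = 1$.
\end{thm}
\begin{proof}
Let $*$ be a deformation. Suppose that, modulo $\hbar^{j+1}$,
$$
\Phi_a^F \equiv 1 + \hbar^j\xi, \qquad * \equiv \mu \circ F + \hbar^j\beta.
$$
For $j=1$ this holds with $a=0$ and $F=1$. By the pentagon identity $\xi$ is a cobar $3$-cocycle. Since $\mu \circ \Phi_a = \mu$, the associativity defect of $\mu \circ F$ is $\hbar^j\mu \circ \xi$ modulo $\hbar^{j+1}$. As $*$ is associative, $\mu \circ \xi$ is up to sign the Hochschild coboundary of $\beta$. By Lemma \ref{lem:tilde} the class of $\xi$ is a multiple of $\varphi$.

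Adding $c\hbar^j$ to $a$ changes $\xi$ by $c\varphi/24$, and adding $\hbar^jf$ to $F$ changes it by the coboundary of $\pm f$. We may therefore assume that $\xi = 0$. Then $\beta$ is a cocycle, so by Lemma \ref{lem:tilde} it is cohomologous to $\mu \circ s$, for some $s \in \Lambda^2\tilde\g$. Add $\hbar^js$ to $F$, which does not change $\xi$, and remove the remaining coboundary by applying to $*$ an equivalence congruent to the identity modulo $\hbar^j$. The hypothesis now holds for $j+1$. The corrections converge $\hbar$-adically.
\end{proof}

By Drinfeld's theorem \cite{DrQH,DrGT}, after adjoining $\sqrt a$ the Hopf algebra obtained here is a twist of $U_q(\g) \otimes U(\fz)$, with $q = e^{\sqrt a/2}$.

\section{Applications to Noncommutative Projective Geometry}

We return to a large flag manifold $X$, of dimension $d$, and record three consequences of Theorem \ref{thm:quantum}. Let $A$ be any deformation of $S$ over $\bC[[\hbar]]$, presented by a twist $F$ as in \eqref{eqn:star}, and let $Y_F$ be $Y[[\hbar]]$ with the coproduct $\Delta_F$.

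\subsection{A Borel--Weil Theorem for Arbitrary Deformations}

Write $\bK := \bC((\hbar))$ and $A_\bK := A \otimes_{\bC[[\hbar]]} \bK$. Cohomology on $\mathrm{Proj}\,A_\bK$ is taken in the sense of Artin and Zhang \cite{AZ}.

\begin{cor}[Borel--Weil]
The algebra $A_\bK$ is a Noetherian domain, and for $0 \leq i < d$,
$$
H^i\big(\mathrm{Proj}\,A_\bK,\OO(k)\big) = \begin{cases} S_k \otimes \bK & \text{if } i = 0 \text{ and } k \geq 0,\\ 0 & \text{otherwise.}\end{cases}
$$
The spaces of sections carry the irreducible $Y_F$-module structures $S_k(a) \otimes \bK$, and with the shifts of \eqref{eqn:mult}, multiplication of sections is a $Y_F$-module map.
\end{cor}
\begin{proof}
The algebra $A$ is a domain because $A/\hbar A = S$ is. For a graded one-sided ideal $I$ of $A_\bK$, the reduction of $I \cap A$ is an ideal of $S$. By Nakayama's lemma, applied in each degree, lifts of its generators generate $I$. Thus $A_\bK$ is graded Noetherian, and hence Noetherian.

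In the same way, a resolution of $\bC$ by finitely generated graded free $S$-modules lifts to a resolution of $\bC[[\hbar]]$ over $A$. By Bott's theorem $S$ has depth $d+1$, so by semicontinuity $\mathrm{Ext}^i_{A_\bK}(\bK,A_\bK) = 0$, for $i \leq d$. The local cohomology of $A_\bK$ therefore vanishes in these degrees, which gives the stated cohomology groups \cite[\S 7]{AZ}. The last claim follows from Lemma \ref{lem:action} and the identity $\Delta(y)F = F\Delta_F(y)$.
\end{proof}

\subsection{An $R$-Matrix Presentation}

Let $X = \Gr_{n,m}$ and $V := S_1$. Denote by $P_0,P_1, \dots$ the projections onto the irreducible summands of $V \otimes V$, in decreasing order of highest weight, so that $P_0$ is the Cartan projection. The fused rational $R$-matrix
$$
\cR(u) := \sum_j \Big(\prod_{i=1}^j\frac{i-u}{i+u}\Big)P_j
$$
is a $Y$-module map $V(a) \otimes V(b) \to V(b) \otimes V(a)$, for $u = a-b$. It satisfies the quantum Yang--Baxter equation \cite{KRS,Mac}
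\begin{align}\label{eqn:QYBE}
\cR^{12}(v)\cR^{23}(u+v)\cR^{12}(u) = \cR^{23}(u)\cR^{12}(u+v)\cR^{23}(v).
\end{align}

\begin{cor}
There is a deformation $\cR_F(u)$ of $\cR(u)$, satisfying \eqref{eqn:QYBE}, such that $A$ is the quadratic algebra on $V[[\hbar]]$ with space of relations $\ker\cR_F(1)$.
\end{cor}
\begin{proof}
Let $F(u)$ be the action of $F$ on $V(a) \otimes V(b)$, and set $\cR_F(u) := F(-u)^{-1}\cR(u)F(u)$. Since $\cR$ is a module map, $\cR_F^{12}$ and $\cR_F^{23}$ are obtained from $\cR^{12}$ and $\cR^{23}$ by conjugating with the common value of the two sides of \eqref{eqn:twist}. Hence $\cR_F$ satisfies \eqref{eqn:QYBE}. As $\cR(1) = P_0$, the kernel of $\cR_F(1)$ is the kernel of the product \eqref{eqn:star} on $A_1 \otimes A_1$. Finally, $A$ is quadratic by Nakayama's lemma, because $S$ is quadratic and $A$ is flat.
\end{proof}

\subsection{The Moduli Space of Quadratic Algebras}

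For any large $X$, with $V := S_1$, let $M$ be the scheme parametrising the subspaces $I \subseteq V \otimes V$ for which the algebra $T(V)/(I)$ is locally free of rank $\dim S_k$ in degrees $k = 2,3$. It is a locally closed subscheme of a Grassmannian, and it has a point $[S]$.

\begin{cor}\label{cor:moduli}
For some $N$, the analytic germ of $M$ at $[S]$ is isomorphic to the germ of $\YY \times \bC^N$ at the origin. In particular, the branches of $M$ through $[S]$ correspond to the irreducible components of the scheme of $r$-matrices.
\end{cor}
\begin{proof}
The algebra $S$ is Koszul \cite{IM}. By Drinfeld's deformation principle \cite[Chapter 6]{PP}, a family of quadratic algebras over a local ring, with Koszul closed fibre, which is flat in degrees at most $3$ is flat in all degrees. So the formal neighbourhood of $[S]$ in $M$ maps to the deformation functor of $S$. This map is smooth, because every deformation is quadratic and bases in degree $1$ can be lifted.

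By Theorems \ref{thm:poisson} and \ref{thm:quantum}, the formal neighbourhood of $0$ in $\YY$ also maps smoothly to this functor, and does so bijectively on tangent spaces. It is therefore a hull \cite{Sch}, and the completed local ring of $M$ is a power series ring over that of $\YY$. Artin approximation \cite{Art} now gives the isomorphism of germs. The last statement holds because an irreducible cone is analytically irreducible at its vertex.
\end{proof}

\appendix

\section{Projective Spaces and Grassmannians of Planes}

In this appendix we show that the restriction on $m$ is necessary. Let $n \geq 5$, and write $e_{ij}$ for the matrix units. For $\Gr_{n,1}$, the $r$-matrices $\Omega/u$ and $\Omega/u + e_{12} \wedge e_{13}$ both induce the zero bracket, so the map of Theorem \ref{thm:poisson} is not injective. For $\Gr_{n,2}$ it is not surjective.

\begin{prop}
The tensor $s := e_{12} \wedge e_{15} + e_{13} \wedge e_{54}$ defines a homogeneous Poisson bracket on the Pl\"ucker ring of $\Gr_{n,2}$ which is not induced by any $r$-matrix.
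\end{prop}
\begin{proof}
The only non-zero bracket among the four matrix units is $[e_{15},e_{54}] = e_{14}$. Hence $[s,s]$ is a non-zero multiple of $e_{12} \wedge e_{13} \wedge e_{14}$. At a point $v_1 \wedge v_2$ of the cone, each $e_{1j}$ takes its value in the span of $e_1 \wedge v_1$ and $e_1 \wedge v_2$. The trivector field therefore vanishes, and $s$ defines a Poisson bracket.

For $\Gr_{n,2}$ we still have $b_2 = c_1$ and $b_4 = c_2$, so the proof of Proposition \ref{prop:compare} shows that $\Lambda^2\g \to \TT^2$ is injective. An $r$-matrix inducing the bracket would thus have constant term $s$. By Lemma \ref{lem:chain} and \eqref{eqn:MC}, the tensor $s$ would then also define a Poisson bracket for $\Gr_{n,3}$. This is impossible, since $e_{12}$, $e_{13}$, and $e_{14}$ take linearly independent values at $e_2 \wedge e_3 \wedge e_4$.
\end{proof}

\end{document}
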